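\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\bsa}{{\boldsymbol a}}
\newcommand{\bsu}{{\boldsymbol u}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Measures on the unit circle and unitary completions without spurious eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cantero, Moral and Vel\'azquez proved that the strong limit points of the zeros of para-orthogonal polynomials recover the support of a measure on the unit circle, up to one point. We obtain full Hausdorff convergence, for every measure, from unitary five-diagonal matrices that keep the first $n$ Schur parameters and append at most $k$ new ones. The new parameters are selected by a single rule that uses only finitely many of the original ones.

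We find the least $k$ that works for all measures whose support has a given derived set: it is the least number of points that touch all the gaps of that set. The case $k=1$ tells exactly for which derived sets para-orthogonal polynomials are always enough. For each fixed $k$ there is a measure for which not even a subsequence converges.

If $n+L$ Schur parameters are known, all the eigenvalues lie within $20/(L+2)+\pi/(k+1)$ of the support, for every measure and every $n$. Both terms have the optimal order. As an application we get rational approximants of any Carath\'eodory function that converge on the whole complement of the support.
\end{abstract}

\noindent{\it Mathematics Subject Classification}: 42C05, 47B36.

\section{Introduction}

The five-diagonal representation of \cite{FIVE,MIN} turns the search for the support of a measure on the unit circle $\T$ into a spectral problem for a band matrix. We begin by recalling this setting, with the notation of \cite{CMV}.

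All the measures in this paper are probability measures on $\T$. Unless otherwise stated, $\mu$ has infinite support. Its orthonormal polynomials $(\varphi_n)_{n\geq0}$ and their reversed polynomials $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\overline z)}$ satisfy
\begin{equation}\label{RR}
\rho_n\varphi_n=z\varphi_{n-1}+a_n\varphi_{n-1}^*,\qquad
\rho_nz\varphi_{n-1}=\varphi_n-a_n\varphi_n^*,
\end{equation}
where the Schur parameters $\bsa=(a_n)_{n\geq1}$ lie in the open unit disk $\D$ and $\rho_n=\sqrt{1-|a_n|^2}$. Multiplication by $z$ in $L^2_\mu$ is represented by
\[
C(\bsa)=\bigl(\Theta(a_1)\oplus\Theta(a_3)\oplus\cdots\bigr)
\bigl(1\oplus\Theta(a_2)\oplus\Theta(a_4)\oplus\cdots\bigr),\quad
\Theta(a_n)=\begin{pmatrix}-a_n&\rho_n\\ \rho_n&\overline a_n\end{pmatrix}.
\]
The spectrum $\sigma(C(\bsa))$ is $\supp\mu$, and the essential spectrum is the derived set $\{\supp\mu\}'$. The principal submatrix $C(a_1,\dots,a_n)$ of order $n$ becomes unitary if $a_n$ is replaced by $u_n\in\T$. Given a sequence $\bsu$ in $\T$, the spectrum $\Sigma_n(\bsa;\bsu)$ of this unitary truncation is the set of zeros of the para-orthogonal polynomial $z\varphi_{n-1}+u_n\varphi_{n-1}^*$.

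Let $d$ be the Euclidean distance. The strong and the weak limit points of a sequence of nonempty sets $X_n\subset\T$ form the sets
\[
\varliminf_nX_n=\{z:\lim_nd(z,X_n)=0\},\qquad
\varlimsup_nX_n=\{z:\varliminf_nd(z,X_n)=0\}.
\]
When both are equal to $X$ we write $\lim_nX_n=X$. This is Hausdorff convergence.

The main result of \cite{CMV} (Theorems 4.17 and 4.18) settles a conjecture of Golinskii \cite{Go}. It states that $\varliminf_n\Sigma_n(\bsa;\bsu)$ is $\supp\mu$ plus at most one point, and that this point is absent if a common zero is fixed in the support. For such a choice the same is true of the limit points along pairs of consecutive orders. Wong \cite{Wo} made the last statement quantitative, and Simon \cite{SiR} studied these zeros through rank one perturbations. These results allow weak limit points in the gaps of the support. Hausdorff convergence is proved in \cite{CMV} when $|a_n|\to1$ and, up to one point, when $\{\supp\mu\}'$ is connected.

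Our aim is Hausdorff convergence for every measure. The smallest singular values of rectangular sections are known to give convergent sets \cite{DP,CRH,CCL}. These sets, however, do not come as spectra of unitary matrices that continue $C(a_1,\dots,a_n)$, which is what quadrature formulas and rational approximation require. On the other hand, Carath\'eodory's convexity theorem gives quadrature formulas with nodes in $\supp\mu$, but it doubles the number of nodes and needs the support as an input.

In Section 2 we consider the $(n,k)$-completions of $C(\bsa)$, which keep $a_1,\dots,a_n$ and append at most $k$ parameters. The unitary truncations are the case $k=1$. We select a completion by a minimization that involves only $a_1,\dots,a_N$, for any chosen $N\geq n$.

Section 3 contains the convergence theorem. Let $\tau(E)$ be the least number of points that touch all the gaps of $E=\{\supp\mu\}'$. The spectra of the selected completions converge to $\supp\mu$ if $k\geq\tau(E)$, and for every measure if $k\to\infty$, however slowly (Theorem \ref{MAIN}). For every $E$, the threshold $\tau(E)$ is exact (Theorem \ref{SHARP}). In particular, we determine the derived sets for which the strong limit in \cite{CMV} can always be made a true limit (Corollary \ref{POP}). Passing to subsequences is no remedy in general (Theorem \ref{NOSUB}).

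Section 4 deals with a single completion. With $N=n+L$, all its eigenvalues $\lambda$ satisfy
\[
d(\lambda,\supp\mu)\leq\frac{20}{L+2}+\frac{\pi}{k+1},
\]
with no hypothesis on $\mu$ (Theorem \ref{RATE}). No rule can improve the order of either term (Theorem \ref{LOWER}). Section 5 gives the consequences for continued fractions.

\section{Unitary completions of $C(\bsa)$}

We write $\nu\sim_n\mu$ if $\int\zeta^jd\nu=\int\zeta^jd\mu$ for $|j|\leq n$. A gap of a nonempty closed set $X\subset\T$ is a component of $\T\setminus X$, and $X^\delta:=\{z\in\T:d(z,X)\leq\delta\}$. We will often use that
\begin{equation}\label{WEAK}
\nu_m\to\nu\ \text{weakly}\quad\Rightarrow\quad\supp\nu\subset\varliminf_m\supp\nu_m,
\end{equation}
and that the measures supported on at most $M$ points of $X$ form a weakly compact set.

\begin{defn}
For $n,k\geq1$, an $(n,k)$-completion of $C(\bsa)$ is a matrix
\[
C(a_1,\dots,a_n,c_1,\dots,c_j),\qquad 1\leq j\leq k,\quad c_1,\dots,c_{j-1}\in\D,\quad c_j\in\T.
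\]
\end{defn}

Such a matrix is the five-diagonal representation of a measure $\nu$ with $n+j$ mass points, and its spectrum is $\supp\nu$ \cite{MIN}. In this way the $(n,k)$-completions correspond to the measures $\nu\sim_n\mu$ supported on at most $n+k$ points. These are the positive quadrature formulas described by Peherstorfer \cite{Pe}.

A Schur function is an analytic map $\D\to\overline\D$. The unimodular constants count as Blaschke products of degree $0$. Hence the Blaschke products of degree less than $k$ form a compact set under locally uniform convergence in $\D$. If $F$ is a Schur function with $F(0)=0$, there is a unique measure $\nu_F$ such that
\begin{equation}\label{HERG}
\frac{1+F(z)}{1-F(z)}=\int\frac{\zeta+z}{\zeta-z}\,d\nu_F(\zeta),\qquad z\in\D.
\end{equation}
We put $\Lambda(F):=\supp\nu_F$. The next statement gathers classical results of Schur and Geronimus, together with Khrushchev's formula.

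\medskip
\noindent{\bf Theorem A.} \cite{Kh}, \cite[Sections 1.7, 3.1, 9.2]{Si}
{\it Let $\supp\mu$ have more than $n\geq0$ points, possibly finitely many, and let $B_n:=z\varphi_n/\varphi_n^*$. Then $\nu\sim_n\mu$ if and only if both measures have the same first $n$ Schur parameters. The measures $\nu\sim_n\mu$ are in bijection with the Schur functions $f$ through
\[
|\varphi_n|^2d\nu=d\nu_{B_nf},\qquad\text{so that}\qquad\supp\nu=\Lambda(B_nf).
\]
The Schur algorithm applied to $f$ yields $-\overline{a_{n+1}(\nu)},-\overline{a_{n+2}(\nu)},\dots$. The support of $\nu$ has exactly $n+j$ points if and only if $f$ is a Blaschke product of degree $j-1$. Finally, every Blaschke product of degree $n$ is a unimodular multiple of $\varphi_n/\varphi_n^*$ for some measure.}
\medskip

To choose a completion we use the function
\[
\gamma_N(z):=\min\{\|(\zeta-z)p\|_{L^2_\mu}:\deg p<N,\ \|p\|_{L^2_\mu}=1\},\qquad z\in\T,
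\]
where $p$ runs over polynomials. This is the singular value used in \cite{DP,CRH}. It depends only on $a_1,\dots,a_N$, because $1-\gamma_N(z)^2/2$ is the largest eigenvalue of $\re(\overline zC(a_1,\dots,a_N))$. Each $\gamma_N$ is $1$-Lipschitz. The Laurent polynomials are dense in $L^2_\mu$, so $\gamma_N$ decreases to $d(\cdot,\supp\mu)$. By Dini's theorem the convergence is uniform on $\T$.

\begin{defn}
Let $N\geq n$. An $(n,k)$-completion $T$ is $N$-optimal if it minimizes $\max_{\lambda\in\sigma(T)}\gamma_N(\lambda)$ among the $(n,k)$-completions.
\end{defn}

The minimum exists by compactness and (\ref{WEAK}). For the same reason we can define the least error that is possible when the support is known,
\[
e_{n,k}(\mu):=\min_T\max_{\lambda\in\sigma(T)}d(\lambda,\supp\mu),
\]
with $T$ running over the $(n,k)$-completions. As far as convergence is concerned, knowing the support gives no advantage.

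\begin{prop}\label{EQUIV}
Let $k_n\geq1$ and $N_n\geq n$. The following are equivalent.
\begin{enumerate}
\item $\lim_n\sigma(T_n)=\supp\mu$ for some $(n,k_n)$-completions $T_n$.
\item $\lim_ne_{n,k_n}(\mu)=0$.
\item $\lim_n\sigma(T_n)=\supp\mu$ for any $N_n$-optimal $(n,k_n)$-completions $T_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Only $2\Rightarrow3$ needs a proof. The measures of any $(n,k_n)$-completions converge weakly to $\mu$, so $\supp\mu\subset\varliminf_n\sigma(T_n)$. If $T_n$ is $N_n$-optimal and $\lambda\in\sigma(T_n)$, then
\[
d(\lambda,\supp\mu)\leq\gamma_{N_n}(\lambda)\leq e_{n,k_n}(\mu)+\|\gamma_{N_n}-d(\cdot,\supp\mu)\|_\infty,
\]
and the right-hand side tends to $0$.
\end{proof}

\section{Completions of $C(\bsa)$ and the derived set of the support of the measure}

The number of parameters that must be appended is governed by the following quantity.

\begin{defn}
For a nonempty closed set $X\subset\T$, $\tau(X)$ is the least $k\geq1$ such that some set of $k$ points meets the closure of every gap of $X$. If there is no such $k$, then $\tau(X):=\infty$.
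\end{defn}

The points can be taken in $X$. A point lies in the closure of at most two gaps, so a set with $g\geq1$ gaps satisfies $g/2\leq\tau(X)\leq g$. For $g$ disjoint non-degenerate closed arcs $\tau=g$, while for $g$ points $\tau=\lceil g/2\rceil$.

We start with a bound for the number of nodes of a quadrature formula. Its proof uses the classical device of placing a maximal mass at one point \cite{KN}. A related bound on the real line, in terms of the number of boundary points, is given in \cite[Theorem 3.1]{NZ}.

\begin{prop}\label{NODES}
Let $\nu$ be supported in a closed set $X$ with $\tau(X)<\infty$, and let $n\geq0$. Then some $\nu'\sim_n\nu$ is supported on at most $n+\tau(X)$ points of $X$.
\end{prop}

\begin{proof}
Write $\tau=\tau(X)$. The case $n=0$ is trivial. If $\#X\leq2n$ then, since $\#X\leq2\tau$, we can take $\nu'=\nu$.

Otherwise, let $v(\zeta)=(\zeta,\dots,\zeta^n)$. The moment vectors of the measures on $X$ form the convex hull $M\subset\C^n$ of $v(X)$. It is compact, and it has interior points because no nonzero trigonometric polynomial of degree at most $n$ vanishes on $X$. The vectors represented by at most $n+\tau$ points of $X$ form a closed set. So we may assume that $c=\int v\,d\nu$ is interior to $M$.

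Let $Y\subset X$ be a set of $\tau$ points meeting the closure of every gap, and fix $x_0\in Y$. Write $c=tv(x_0)+(1-t)c'$ with $0<t<1$ and $c'\in\partial M$. A supporting affine function of $M$ at $c'$ is positive at $c$. It therefore gives a real trigonometric polynomial $R$ of degree at most $n$ such that $R\geq0$ on $X$, $R(x_0)>0$, and $c'$ is represented by a measure on the zeros of $R$ in $X$. It suffices to show that there are at most $n+\tau-1$ such zeros.

Let $A$ be a component of $\{R\leq0\}$, and let $m_A$ be the total multiplicity of the zeros in $A$. If $A$ is a point, $m_A\geq2$. If $A$ is an arc with $i$ interior zeros, $m_A\geq2i+2$. Hence $A$ contains at most $m_A/2$ zeros lying in $X$, unless it is an arc with both endpoints in $X$, in which case the bound is $m_A/2+1$. In this exceptional case $A$ contains a point where $R<0$, and with it the closure of a gap of $X$. Thus $A$ meets $Y\setminus\{x_0\}$, and there are at most $\tau-1$ exceptional components. Since $\sum_Am_A\leq2n$, the result follows.
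\end{proof}

\begin{cor}\label{FILL}
If $\nu\sim_n\mu$, some $(n,k)$-completion has all its eigenvalues within $\pi/(k+1)$ of $\supp\nu$. In particular, $e_{n,k}(\mu)\leq\pi/(k+1)$.
\end{cor}

\begin{proof}
Add to $\supp\nu$ its gaps of length at most $2\pi/(k+1)$. The resulting set has at most $k$ gaps, and Proposition \ref{NODES} applies to it.
\end{proof}

Isolated mass points may produce infinitely many gaps in $\supp\mu$. To show that they require no further parameters, we will pass to the limit in Theorem A.

We call a Schur function regular on an open set $\Omega\subset\T$ if it extends analytically across $\Omega$ with modulus $1$ there. For Schur functions, $f_m\to f$ means locally uniform convergence in $\D$. The convergence is regular on $\Omega$ if, in addition, each point of $\Omega$ is the centre of a disk to which $f$ and all the $f_m$ with large $m$ extend analytically, with modulus $1$ on $\T$, and on which the convergence is uniform. Regular convergence is preserved by products.

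\begin{lem}\label{LIM}
Let $B_m\to B$ and $f_m\to f$ be Schur functions with $B_m(0)=0$. Put $F_m=B_mf_m$ and $F=Bf$, and let $\Omega\subset\T$ be open.
\begin{enumerate}
\item $\nu_{F_m}\to\nu_F$ weakly, and $\Lambda(F)\subset\varliminf_m\Lambda(F_m)$.
\item If $\Lambda(F_m)\cap\Omega=\emptyset$ for all $m$, then $B_m\to B$ regularly on $\Omega$.
\item If $F_m\to F$ regularly on $\Omega$, each $z\in\Omega$ has a neighbourhood that, for large $m$, contains at most one point of $\Lambda(F_m)$, and none if $z\notin\Lambda(F)$.
\item Every Schur function $g$ regular on $\Omega$ is the limit, regularly on $\Omega$, of finite Blaschke products.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from (\ref{HERG}) and (\ref{WEAK}).

For the second one, fix $z_0\in\Omega$. The integrals $H_m$ in (\ref{HERG}) associated with $F_m$ are analytic near $z_0$, with uniformly bounded derivatives, and they are purely imaginary on $\Omega$. Hence $|\re H_m|\leq1/3$ on a disk $D$ centred at $z_0$ and independent of $m$. So $1/2\leq|F_m|\leq|B_m|\leq1$ on $D\cap\D$, and $|B_m|$ tends to $1$ at $D\cap\T$ because $|F_m|$ does. By reflection, the $B_m$ extend to a fixed neighbourhood of $z_0$, where they are bounded by $2$. Vitali's theorem gives the claim.

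By (\ref{HERG}) and Stieltjes inversion, $F$ is regular on $\Omega$ if and only if $\Lambda(F)$ has no accumulation point in $\Omega$. In that case $\Lambda(F)\cap\Omega=\{z\in\Omega:F(z)=1\}$, and $|F'|\geq1$ on $\Omega$ by the Schwarz lemma. The third statement now follows from Hurwitz's theorem.

For the last one we may assume $\Omega\neq\T$, as otherwise $g$ is itself a finite Blaschke product. Keep the finitely many mass points of $\nu_{zg}$ at distance at least $1/m$ from $\T\setminus\Omega$. Move the remaining mass, by at most $2/m$, to a finite subset of $\T\setminus\Omega$. The new measure is $\nu_{zg_m}$ for a finite Blaschke product $g_m$. The difference $H_m-H$ of the corresponding integrals (\ref{HERG}) tends to $0$ uniformly near each point of $\D\cup\Omega$. Near such a point $H+1=2/(1-zg)$ is bounded away from $0$. Hence $zg_m=1-2/(H_m+1)$ converges to $zg$ regularly on $\Omega$, and so $g_m\to g$ regularly on $\Omega$.
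\end{proof}

\begin{prop}\label{REDUCE}
Let $B,f$ be Schur functions with $B(0)=0$ and $\Lambda(Bf)\subset E$, where $E$ is closed and $\tau(E)<\infty$. Then $\Lambda(Bh)\subset E$ for some Blaschke product $h$ of degree less than $\tau(E)$.
\end{prop}

\begin{proof}
If $B$ is a finite Blaschke product, this is Proposition \ref{NODES} read through Theorem A.

In general we may assume $E\neq\T$, so $E$ is a finite disjoint union of non-degenerate closed arcs and points. Let $\Omega$ be the complement of the arcs. Since $\Lambda(Bf)\cap\Omega$ is finite, $Bf$ is regular on $\Omega$. So are $B$ and $f$, by reflection, because their moduli lie between $|Bf|$ and $1$. Lemma \ref{LIM}.4, applied to $B/z$ and $f$, gives finite Blaschke products $\tilde B_m\to B$ and $\tilde f_m\to f$, regularly on $\Omega$, with $\tilde B_m(0)=0$.

Fix a small $\eta>0$. By Lemma \ref{LIM}.3, for large $m$ the set $\Lambda(\tilde B_m\tilde f_m)$ lies in a set $\tilde E$ formed by the closed $\eta$-neighbourhoods of the arcs of $E$ and by one point within $\eta$ of each isolated point of $E$. The arcs and points of $\tilde E$ are arranged as those of $E$, so $\tau(\tilde E)=\tau(E)$. By the finite case,
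\[
\Lambda(\tilde B_mh_m)\subset\tilde E\subset E^\eta
\]
for a Blaschke product $h_m$ of degree less than $\tau(E)$. Let $\eta\to0$ and $m\to\infty$ along a sequence for which $h_m$ converges, and use Lemma \ref{LIM}.1.
\end{proof}

We can now prove the convergence theorem.

\begin{thm}\label{MAIN}
Let $\mu$ be any measure with infinite support, let $N_n\geq n$, and suppose that
\[
\varliminf_nk_n\geq\tau(\{\supp\mu\}').
\]
Then any $N_n$-optimal $(n,k_n)$-completions $T_n$ satisfy
\[
\lim_n\sigma(T_n)=\supp\mu.
\]
In particular, if $k_n\to\infty$ this holds for all measures.
\end{thm}

\begin{proof}
Let $E=\{\supp\mu\}'$ and $\tau=\tau(E)$. If $\tau=\infty$, use Proposition \ref{EQUIV} and Corollary \ref{FILL}. If $\tau<\infty$, it suffices to prove that $e_{n,\tau}(\mu)\to0$.

Suppose that $e_{n,\tau}(\mu)\geq\epsilon>0$ along a subsequence. Let $f_n$ be the Schur function that Theorem A assigns to $\mu$ itself at order $n$. By Montel's theorem we may assume that $B_n\to B$ and $f_n\to f$ along the subsequence. Then $|\varphi_n|^2d\mu\to d\nu_{Bf}$ weakly. At a mass point $x$, Bessel's inequality gives $\sum_n|\varphi_n(x)|^2\mu(\{x\})\leq1$, so $\varphi_n(x)\to0$. A compact subset of $\T\setminus E$ contains only finitely many points of $\supp\mu$. Therefore $\Lambda(Bf)\subset E$.

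Take $h$ from Proposition \ref{REDUCE} and put $\Omega=\T\setminus\supp\mu$. Since $\Lambda(B_nf_n)=\supp\mu$, Lemma \ref{LIM}.2 shows that $B_nh\to Bh$ regularly on $\Omega$. Also $\Lambda(Bh)\cap\Omega=\emptyset$. By Lemma \ref{LIM}.3, for large $n$ in the subsequence $\Lambda(B_nh)$ misses the compact set $\{z\in\T:d(z,\supp\mu)\geq\epsilon\}$. But $\Lambda(B_nh)$ is the spectrum of an $(n,\tau)$-completion, a contradiction.
\end{proof}

The threshold cannot be lowered for any derived set.

\begin{thm}\label{SHARP}
Let $E\subset\T$ be nonempty and closed, and let $1\leq k<\tau(E)$. There is a measure $\mu$ with $\{\supp\mu\}'=E$ such that the spectra of every sequence of $(n,k)$-completions have a weak limit point outside $\supp\mu$. If $E$ has no isolated points, such measures form a residual subset of the measures on $E$, with the weak topology.
\end{thm}

\begin{proof}
We first find $r\geq1$ and a measure $\nu_0$ with $r+k+1$ mass points which is the only measure on $E$ with its moments up to order $r$. Recall that these moments determine a measure on a given set of at most $2r+1$ points.

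Suppose that $E$ has $k+1$ gaps $\{e^{i\theta}:|\theta-\theta_j|<\alpha_j\}$ with pairwise disjoint closures. Take $r=k+1$ and let $\nu_0$ be uniform on their $2r$ endpoints. The trigonometric polynomial $\prod_j(\cos\alpha_j-\cos(\theta-\theta_j))$ has degree $r$, is nonnegative on $E$ and vanishes only at these endpoints. This gives the uniqueness.

Such gaps exist if $E$ has infinitely many gaps. They also exist if $E$ has finitely many gaps and contains an arc. Indeed, the gaps then split into chains of adjacent ones, and a chain of $l$ gaps is touched by $\lceil l/2\rceil$ points and contains $\lceil l/2\rceil$ gaps with disjoint closures. If $E$ has $g$ points, there are $\lfloor g/2\rfloor$ gaps with disjoint closures and $\tau(E)=\lceil g/2\rceil$. So the only case left is $g=2k+1$. There we take $r=k$ and $\nu_0$ uniform on $E$.

By compactness there is $\delta>0$ such that no $\nu\sim_r\nu_0$ is supported on at most $r+k$ points of $E^{2\delta}$. Let $Q$ be the monic orthogonal polynomial of degree $r$ for $\nu_0$, and $B=zQ/Q^*$. By Theorem A,
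\begin{equation}\label{RIGID}
\Lambda(Bh)\not\subset E^{2\delta}\quad\text{for every Blaschke product $h$ of degree less than $k$.}
\end{equation}

Choose a closed set $S\subset E^\delta$ with $S'=E$. To do so, add to $E$ a sequence converging to its $j$-th isolated point, within $\delta/j$ of it, for each $j$. If there are no isolated points, $S=E$. The measures on $S$ form a compact metrizable space. Let $O_n$ be the set of measures $\mu$ on $S$ for which no $\nu\sim_n\mu$ is supported on at most $n+k$ points of $E^{2\delta}$. It is open, by compactness. We claim that $\bigcup_{n\geq m}O_n$ is dense for each $m$.

The measures $\mu_0$ whose support is a finite subset of $S\setminus\supp\nu_0$ with at least $m$ points are dense, because $\supp\nu_0$ is a finite subset of $S'$. Fix such a $\mu_0$. Let $P$ be the monic polynomial with simple zeros at $\supp\mu_0$, put $n=\deg P+r$, and let $\mu_t$ be the normalization of $\mu_0+t|P|^{-2}\nu_0$, $t>0$. The $n$-th monic orthogonal polynomial $\Phi_t$ of $\mu_t$ has minimal norm among the monic polynomials of degree $n$. Comparing it with $PQ$ gives
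\[
\int|\Phi_t|^2d\mu_0+t\int|\Phi_t/P|^2d\nu_0\leq t\int|Q|^2d\nu_0 .
\]
The coefficients of $\Phi_t$ are bounded, since its zeros lie in $\D$. By the inequality, any limit as $t\to0$ has the form $P\tilde Q$, with $\tilde Q$ monic of degree $r$ and $\int|\tilde Q|^2d\nu_0\leq\int|Q|^2d\nu_0$. Hence $\Phi_t\to PQ$. Since $P/P^*$ is a unimodular constant $\omega$, we get $z\Phi_t/\Phi_t^*\to\omega B$.

If $\mu_t\notin O_n$ for a sequence $t\to0$, Theorem A gives Blaschke products $h_t$ of degree less than $k$ with $\Lambda(zh_t\Phi_t/\Phi_t^*)\subset E^{2\delta}$. A convergent subsequence and Lemma \ref{LIM}.1 contradict (\ref{RIGID}). So $\mu_t\in O_n$ for small $t$, and the claim is proved.

The measures that charge a given nonempty open subset of $S$ also form an open dense set. By Baire's theorem, a residual set of measures $\mu$ have support $S$ and lie in infinitely many $O_n$. They satisfy $e_{n,k}(\mu)\geq\delta$ for infinitely many $n$.
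\end{proof}

For $k=1$ the two theorems are statements about para-orthogonal polynomials.

\begin{cor}\label{POP}
For a nonempty closed set $E\subset\T$ the following are equivalent.
\begin{enumerate}
\item For every $\mu$ with $\{\supp\mu\}'=E$ there is a sequence $\bsu$ in $\T$ such that $\lim_n\Sigma_n(\bsa;\bsu)=\supp\mu$.
\item $E$ is $\T$, a closed arc, or the union of a closed arc and a point. The arc may reduce to a point.
\end{enumerate}
In that case one can take any $u_{n+1}$ that minimizes the maximum of $\gamma_n$ on the zeros of $z\varphi_n+u_{n+1}\varphi_n^*$.
\end{cor}

\begin{ex}
Let $\{\supp\mu\}'$ consist of two disjoint non-degenerate arcs, as happens for asymptotically 2-periodic Schur parameters with limits in $\D$ and both gaps open. Two appended parameters always give convergence, whatever the isolated mass points are. For a generic measure on those arcs, one parameter does not.
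\end{ex}

Theorem \ref{SHARP} gives spurious eigenvalues for infinitely many $n$. They can even be unavoidable for all large $n$. The proof is an averaging argument for Pr\"ufer phases.

\begin{thm}\label{NOSUB}
For each $k\geq1$ there are a measure $\mu$, with eventually periodic Schur parameters, and a compact set $J\subset\T\setminus\supp\mu$ such that, for all large $n$, every $(n,k)$-completion has an eigenvalue in $J$.
\end{thm}

\begin{proof}
By Weyl's theorem, $(e^{ij^2}\alpha^j\beta)_{j\geq0}$ is dense in $\T$ for all $\alpha,\beta\in\T$. By compactness of $\T^2$, there is $q$ such that for all $\alpha,\beta$ we have $|\arg(e^{ij^2}\alpha^j\beta)|<\pi/16$ for some $0\leq j<q$. A shift of $j$ only changes $\alpha$ and $\beta$, so the same holds in any block of $q$ consecutive indices.

Put $p=32kq$ and $z_j=e^{2\pi ij/p}$, $0\leq j<p$. Let $h$ be a Blaschke product of degree less than $k$. Its argument is nondecreasing on $\T$, with total increase less than $2\pi k$. So $\arg h(z_j)$ varies by less than $\pi/16$ on one of the $32k$ consecutive blocks of $q$ indices. Taking $\alpha=z_1^{n+1}$, we see that for each $n$ and $h$ there is $j$ with
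\begin{equation}\label{PHASE}
|\arg(e^{ij^2}z_j^{n+1}h(z_j))|<\pi/8 .
\end{equation}

For a small $\epsilon>0$ define
\[
a_n=\epsilon\sum_{l=0}^{p-1}e^{il^2t_n}z_l^n,\qquad t_n=\min\{1,\epsilon^2n\}.
\]
The constants in the $O$ terms below depend only on $p$. Fix $j$, let $z=z_je^{i\epsilon s}$ with $|s|\leq3/2$, and put $w_n=B_{n-1}(z)$. From (\ref{RR}),
\[
\frac{\varphi_n(z)}{\varphi_n^*(z)}=w_n\frac{1+a_n\overline w_n}{1+\overline a_nw_n},\qquad
\Bigl|\frac{\varphi_n(z)}{\varphi_{n-1}(z)}\Bigr|=\frac{|1+a_n\overline w_n|}{\rho_n}.
\]
Hence $\varphi_n(z)/\varphi_n^*(z)=e^{ij^2t_n}z_j^ne^{i\theta_n}$, where $\theta_n=\theta_n(s)$ is continuous, $\theta_0=0$, and
\[
\theta_n=\theta_{n-1}+\epsilon s+2\im(a_n\overline w_n)+O(\epsilon^2).
\]
Over $p$ steps, $\theta_n$ changes by $O(\epsilon)$ and $t_n$ by $O(\epsilon^2)$. The terms with $l\neq j$ therefore cancel to first order, and $\sum_{m=n+1}^{n+p}a_m\overline w_m=\epsilon pe^{-i\theta_n}+O(\epsilon^2)$. This gives
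\begin{align}
\theta_{n+p}&=\theta_n+\epsilon p(s-2\sin\theta_n)+O(\epsilon^2),\label{AV1}\\
\log|\varphi_{n+p}(z)/\varphi_n(z)|&=\epsilon p\cos\theta_n+O(\epsilon^2).\label{AV2}
\end{align}

For small $\epsilon$, the map $\theta\mapsto\theta+\epsilon p(s-2\sin\theta)$ has derivative in $[0,1-\epsilon p]$ on $[-\pi/3,\pi/3]$. It moves both endpoints inwards by at least $\epsilon p(\sqrt3-3/2)$, and it fixes $\arcsin(s/2)$. Since $\theta_0,\dots,\theta_{p-1}$ are $O(\epsilon)$, it follows from (\ref{AV1}) that
\[
|\theta_n|\leq\pi/3\ \text{ for all } n,\qquad
\varlimsup_n|\theta_n(s)-\arcsin(s/2)|=O(\epsilon).
\]
By (\ref{AV2}), $|\varphi_n|\to\infty$ uniformly on the arc $|s|\leq3/2$. As $\|\varphi_n\|_{L^2_\mu}=1$, this arc has measure zero. So $J=\{z_je^{i\epsilon s}:0\leq j<p,\ |s|\leq1\}$ does not meet $\supp\mu$.

For large $n$ we have $t_n=1$, $\theta_n(1)>\pi/8$ and $\theta_n(-1)<-\pi/8$, for every $j$. Given $h$, take $j$ as in (\ref{PHASE}). Then
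\[
B_n(z)h(z)=e^{ij^2}z_j^{n+1}h(z_j)\cdot e^{i(\theta_n(s)+\epsilon s)}\cdot\frac{h(z)}{h(z_j)}.
\]
Since $\arg h$ is nondecreasing, this product has a continuous argument that is negative at $s=-1$ and positive at $s=1$. Hence $B_nh=1$ at some point of $J$, and Theorem A finishes the proof.
\end{proof}

Thus, for $k=1$ and a general measure, spurious weak limit points cannot be removed. The exceptional strong limit point of \cite[Theorem 4.17]{CMV} can, and no point of the support has to be known. The choice of $\bsu$ below is tested numerically in \cite{CMV}, where the limit points of $\overline u_nu_{n+1}$ remain as possible exceptions.

\begin{prop}
If $a_n=|a_n|u_n$ with $u_n\in\T$, then $\varliminf_n\Sigma_n(\bsa;\bsu)=\supp\mu$.
\end{prop}

\begin{proof}
One inclusion is (\ref{WEAK}). Suppose that $z_n\in\Sigma_n(\bsa;\bsu)$, $z_n\to z$ and $\delta=d(z,\supp\mu)>0$. Put $b_n=\varphi_n/\varphi_n^*$. Since $B_{n-1}(z_n)=-u_n$, (\ref{RR}) gives $b_n(z_n)=-u_n$. The proof of Lemma \ref{LIM}.2 shows that the $b_n$ are uniformly bounded near $z$, hence equicontinuous there. By (\ref{RR}) again,
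\[
|\varphi_{n-1}(z)/\varphi_n(z)|\geq|b_n(z)-a_n|\geq1-o(1),
\]
so $\varlimsup_n|\varphi_n(z)|^{1/n}\leq1$. On the other hand, taking norms in the Christoffel--Darboux formula
\[
(1-\overline z\zeta)\sum_{j<n}\overline{\varphi_j(z)}\varphi_j(\zeta)=
\overline{\varphi_n^*(z)}\varphi_n^*(\zeta)-\overline{\varphi_n(z)}\varphi_n(\zeta),
\]
as in \cite{Wo}, yields $\delta^2\sum_{j<n}|\varphi_j(z)|^2\leq4|\varphi_n(z)|^2$. This forces $|\varphi_n(z)|$ to grow exponentially, a contradiction.
\end{proof}

\section{The distance from the eigenvalues to the support of the measure}

Proposition \ref{EQUIV} gives no uniform error bound, since $\gamma_N$ may converge arbitrarily slowly. Such a bound appears when $N$ exceeds $n$. The tool is M.\,G. Krein's extension theorem.

\medskip
\noindent{\bf Theorem B.} \cite{Kr} {\it A bounded symmetric operator, defined on a closed subspace of a Hilbert space $H$ and with values in $H$, has a self-adjoint extension to $H$ with the same norm.}
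\medskip

It allows us to pass from closeness to a set in the mean to closeness of the whole support, without changing the moments.

\begin{lem}\label{KREIN}
Let $G\subset\T$ be nonempty and closed, and let $0<\delta<2$. Suppose that $\|d(\cdot,G)\,p\|_{L^2_\mu}\leq\delta\|p\|_{L^2_\mu}$ for all polynomials $p$ of degree less than $n$. Then some $\nu\sim_n\mu$ is supported in $G^\delta$.
\end{lem}

\begin{proof}
Let $g(\zeta)$ be a Borel choice of a point of $G$ nearest to $\zeta$. Let $U$ and $V$ be the unitary operators of multiplication by $\zeta$ and $g$ in $L^2_\mu$. For $\deg p<n$,
\[
\|(U-V)p\|\leq\delta\|p\|,\qquad\|(U+V)p\|\geq\sqrt{4-\delta^2}\,\|p\|.
\]
So $A(U+V)p:=-i(U-V)p$ defines an operator on a finite-dimensional subspace, with norm at most $t=\delta/\sqrt{4-\delta^2}$. It is symmetric, because $(A(U+V)p,(U+V)p)=2\im(Up,Vp)$ is real.

Extend $A$ by Theorem B and put $W=(1+iA)(1-iA)^{-1}$. Then $W$ is unitary and $\|W-1\|\leq2t/\sqrt{1+t^2}=\delta$. From $(1-iA)(U+V)p=2Vp$ and $(1+iA)(U+V)p=2Up$ we get $WVp=Up$ for $\deg p<n$. Hence $(WV)^j1=\zeta^j$ for $0\leq j\leq n$, and the spectral measure $\nu$ of $WV$ at the vector $1$ satisfies $\nu\sim_n\mu$. Finally, $V$ is normal, $\sigma(V)\subset G$ and $\|WV-V\|\leq\delta$. Therefore $\sigma(WV)\subset G^\delta$.
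\end{proof}

To verify the hypothesis of the lemma we average over the translates of a window. This is a counterpart, in the spectral variable, of the localization arguments in \cite{LS,CCL}.

\begin{thm}\label{RATE}
Let $\mu$ be any measure with infinite support, $n,k\geq1$ and $L\geq0$. Every eigenvalue $\lambda$ of an $(n+L)$-optimal $(n,k)$-completion satisfies
\[
d(\lambda,\supp\mu)\leq\gamma_{n+L}(\lambda)\leq\frac{20}{L+2}+\frac{\pi}{k+1}.
\]
\end{thm}

\begin{proof}
Put $N=n+L$, $M=L+2$ and $s=\sin(\pi/M)$. Since $\gamma_N\leq2$, we may assume $M>10$. Let $y_j=\sin^2(\pi j/M)$ for $0\leq j\leq M$, and $y_j=0$ otherwise. Then $\sum y_j^2=3M/8$. The first differences are $s\sin(\pi(2j+1)/M)$ for $0\leq j<M$, and their squares add up to $Ms^2/2$. The central second differences are $2s^2\cos(2\pi j/M)$ for $0<j<M$ and $s^2$ for $j=0,M$, and their squares add up to at most $2Ms^4$.

Let $m$ be the normalized Lebesgue measure on $\T$, and let $q$ be the polynomial $\sum_{j=0}^Ly_{j+1}\zeta^j$ normalized in $L^2_m$. By Parseval's identity,
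\[
\alpha:=\|(1-\zeta)q\|_{L^2_m}=\frac{2s}{\sqrt3},\qquad
\beta:=\|(1-\zeta)^2q\|_{L^2_m}\leq\frac{4s^2}{\sqrt3}.
\]

Let $\deg p<n$ and $\|p\|_{L^2_\mu}=1$. For each $z\in\T$ the polynomial $p(\zeta)q(\overline z\zeta)$ has degree less than $N$, so
\begin{equation}\label{LOC}
\gamma_N(z)^2\int|p(\zeta)q(\overline z\zeta)|^2d\mu(\zeta)\leq
\int|\zeta-z|^2|p(\zeta)q(\overline z\zeta)|^2d\mu(\zeta).
\end{equation}
Denote by $\|\cdot\|_*$ the $L^2$ norm for the probability measure $|p(\zeta)q(\overline z\zeta)|^2d\mu(\zeta)\,dm(z)$ on $\T^2$. Under this measure $X=|\zeta-z|$ is independent of $\zeta$, with $\|X\|_*=\alpha$ and $\|X^2\|_*=\beta$. Integrating (\ref{LOC}) in $z$ gives $\min\gamma_N\leq\alpha$, so
\[
G:=\{z\in\T:\gamma_N(z)\leq3s\}
\]
is nonempty. Multiply (\ref{LOC}) by $d(z,G)^2$ and integrate. Since $\gamma_N>3s$ outside $G$,
\[
3s\,\|d(z,G)\|_*\leq\|d(z,G)X\|_* .
\]
Put $D=\|d(\zeta,G)\|_*=\|d(\cdot,G)\,p\|_{L^2_\mu}$. As $|d(z,G)-d(\zeta,G)|\leq X$, the triangle inequality gives $3s(D-\alpha)\leq D\alpha+\beta$. Hence
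\[
D\leq\frac{3s\alpha+\beta}{3s-\alpha}\leq\frac{10s}{3\sqrt3-2}<3.2\,s<2 .
\]

By Lemma \ref{KREIN}, some $\nu\sim_n\mu$ is supported in $G^{3.2s}$. Since $\gamma_N$ is $1$-Lipschitz, $\gamma_N\leq6.2\,s<20/M$ on $\supp\nu$. Corollary \ref{FILL} now gives an $(n,k)$-completion on whose spectrum $\gamma_N\leq20/M+\pi/(k+1)$. An $N$-optimal one does at least as well.
\end{proof}

For instance, from $N$ Schur parameters we obtain, with $n=\lceil N/2\rceil$ and $k=L=\lfloor N/2\rfloor$, a unitary five-diagonal matrix of order at most $N$ whose eigenvalues all lie within $O(1/N)$ of the support. The constant is absolute.

Neither term in Theorem \ref{RATE} can be replaced by one of smaller order, whatever rule is used.

\begin{thm}\label{LOWER}
\begin{enumerate}
\item For $n\geq1$ and $L\geq0$ there are two measures with infinite support and the same first $n+L$ Schur parameters such that every $(n,k)$-completion, for any $k$, has an eigenvalue at distance greater than $1/(L+2)$ from one of the two supports.
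\item For $k\geq1$ and $n\geq2k-1$ there is a measure $\mu$ with infinite support and $e_{n,k}(\mu)>1/(2k)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $0<t<1$ let $\beta_t(z)=(t-z)/(1-tz)$ and $g_t=\prod_{j\geq1}\beta_{t_j}$, where $1-t_j=2^{-j}(1-t)$. Since $1-\beta_t=(1-t)(1+z)/(1-tz)$, both $\beta_t$ and $g_t$ tend to $1$ regularly on $\T\setminus\{1\}$ as $t\to1$.

Let $1\leq r\leq n+1$ and $l\geq0$. By Theorem A we can choose $a_1,\dots,a_n$ so that $B_n=\omega z^r\beta_t^{n+1-r}$, where $\omega=(-1)^{n+1-r}$. Let $\mu_t^\pm$ be the measures that correspond to $f=\pm\omega z^lg_t$. They have infinite support and share their first $n+l$ Schur parameters. By Lemma \ref{LIM}.3, $\supp\mu_t^\pm$ lies in any given neighbourhood of $\{1\}\cup\{z:z^{r+l}=\pm1\}$ when $t$ is close to $1$.

Notice also that, for any finite Blaschke product $h$, the set $\Lambda(z^rh)$ meets every closed arc of length $2\pi/r$. Indeed, the argument of $z^rh$ increases by at least $2\pi$ on such an arc.

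For the first statement take $r=2$ and $l=L$. Every completion has an eigenvalue $\lambda$ with $\re\lambda\leq0$, so $|\lambda-1|\geq\sqrt2$. The angular distance from $\lambda$ to one of the sets $\{z^{L+2}=1\}$ and $\{z^{L+2}=-1\}$ is at least $\pi/(2L+4)$. Since $2\sin(\pi/(4L+8))>1/(L+2)$, any $t$ close to $1$ works.

For the second one take $r=2k$ and $l=k$, and suppose that $e_{n,k}(\mu_t^+)\leq1/(2k)$ for all $t$. Let $t\to1$ and use Lemma \ref{LIM}.1. We obtain a Blaschke product $h$ of degree less than $k$ such that each point of $\Lambda(z^{2k}h)$ is within $1/(2k)$ of a $3k$-th root of unity. As $1/(2k)<2\sin(\pi/(12k))$, the angular distance is less than $\pi/(6k)$. There are at most $3k-1$ such points, so some root has none of them that close. The closed arc of length $\pi/k$ centred at this root then misses $\Lambda(z^{2k}h)$, which is impossible.
\end{proof}

\begin{rem}
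We have not determined the best constants in Theorem \ref{RATE}. For the other half of the Hausdorff distance, every $(n,k)$-completion $T$ satisfies $d(z,\sigma(T))\leq\gamma_n(z)$ on $\T$, because $\gamma_n$ depends only on the moments up to order $n$. Here no uniform rate can accompany Theorem \ref{RATE}. Indeed, the first $N$ Schur parameters of a measure on a short arc, followed by zeros, define a measure with support $\T$.
\end{rem}

\section{Applications to continued fractions}

Consider the Carath\'eodory function
\[
F_\mu(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad z\in\C\setminus\supp\mu.
\]
If $\nu$ is the measure of the completion $C(a_1,\dots,a_n,c_1,\dots,c_j)$, the rational function $F_\nu$ is the terminating Perron--Carath\'eodory continued fraction with those parameters \cite[Section 5]{CMV}. Its poles are the eigenvalues of the completion. For $j=1$ these are the modified approximants of \cite{JNT}. By \cite[Corollary 5.3]{CMV}, they converge to $F_\mu$ away from the weak limit points of their poles. We can now reach the whole domain of $F_\mu$.

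\begin{cor}
Under the hypotheses of Theorem \ref{MAIN}, let $\nu_n$ be the measure of $T_n$. Then $F_{\nu_n}\to F_\mu$ uniformly on compact subsets of $\C\setminus\supp\mu$.

For the measures of Theorem \ref{SHARP}, no sequence of $(n,k)$-completions has this property. For the measure of Theorem \ref{NOSUB}, no subsequence has it.
\end{cor}

\begin{proof}
A compact subset of $\C\setminus\supp\mu$ misses $(\supp\mu)^\delta$ for some $\delta>0$, and $(\supp\mu)^\delta$ contains $\supp\nu_n$ for large $n$. The kernel $(\zeta+z)/(\zeta-z)$ is uniformly continuous on the product of these two compact sets. So the weak convergence $\nu_n\to\mu$ gives the uniform convergence. In the other two cases the approximants have poles in a fixed compact subset of $\T\setminus\supp\mu$, for infinitely many $n$ and for all large $n$ respectively.
\end{proof}

\end{document}
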